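\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand\RR{\mathbb R}
\newcommand\del{\partial}
\newcommand\lam{\lambda}
\newcommand\MM{\mathcal M}
\newcommand\TV{\operatorname{TV}}
\newcommand\ub{\overline u}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{The kinetic relation does not determine the solution:\\ unstable splitting--merging cycles in phase transition dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kinetic relations were introduced to make the initial value problem well-posed for hyperbolic conservation laws with undercompressive shocks. We prove that they do not achieve this, even for solutions of arbitrarily small total variation. First, for a general class of strictly hyperbolic systems, which includes the Euler equations of a van der Waals gas, and for every smooth kinetic function whose slope is close to $-1$, we construct a continuum of global nonclassical entropy solutions with the same initial data. Second, we exhibit a system of two conservation laws for which uniqueness fails from Lipschitz continuous data, for every uniformly nonclassical kinetic function and every nucleation criterion. Third, no such kinetic function, for any system or scalar equation, generates an $L^1$ Lipschitz continuous semigroup. The common cause is that the splitting of a shock amplifies perturbations, and that splitting--merging cycles can accumulate at a point with a finite cost in total variation.
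\end{abstract}

\tableofcontents

%=====================================================================
\section{Introduction}

\subsection{Objective of this paper}

We consider a strictly hyperbolic system
\begin{equation}\label{sys}
\del_t u+\del_x f(u)=0,\qquad u=u(t,x)\in\RR^N,
\end{equation}
together with a single entropy inequality, associated with a strictly convex entropy $U$:
\begin{equation}\label{ent}
\del_t U(u)+\del_x F(u)\le 0 .
\end{equation}
When a characteristic field is concave-convex, \eqref{ent} allows undercompressive shocks and does not select a unique solution. The theory of {\sl nonclassical entropy solutions} \cite{Book} therefore adds a {\sl kinetic relation}, which prescribes the right-hand state of an undercompressive shock as a function of its left-hand state, and sometimes a {\sl nucleation criterion}. Its purpose is to recover a well-posed initial value problem in the class of functions of bounded variation \cite{Review}. For Riemann data this program succeeds \cite{HL,KLL}.

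We show that it fails for general data, however small their total variation. Both uniqueness and Lipschitz continuous dependence break down.

\subsection{Background on uniqueness and kinetic relations}

For {\sl classical} solutions of small total variation the theory is complete. There is an $L^1$ Lipschitz continuous semigroup \cite{BLY,BB}. Following earlier results such as \cite{BL}, Bressan and De Lellis \cite{BD} proved that every weak solution with values in its domain, whose shocks satisfy Liu's condition, is a trajectory of this semigroup. A condition on individual jumps is thus sufficient for uniqueness, without genuine nonlinearity.

The kinetic relation goes back to Truskinovsky \cite{Tr} and Abeyaratne and Knowles \cite{AK}. Existence for the Cauchy problem has been established for scalar equations (see \cite{Book,LL}), for perturbations of a phase boundary \cite{L93}, and for certain systems under a threshold condition on the kinetic function \cite[Chap.~VIII]{Book}. LeFloch and Shearer \cite{LS} discovered solutions in which a classical shock repeatedly splits into a nonclassical and a classical shock, which later merge. Kardhashi, Laforest, and LeFloch \cite{KLL} studied these splitting--merging patterns for systems, and their paper is our starting point.

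Less is known about uniqueness. Colombo and Corli \cite{CC} proved continuous dependence near strong phase boundaries. Baiti, LeFloch, and Piccoli \cite{BLP} proved a general uniqueness theorem, under the assumption that a Lipschitz continuous semigroup consistent with the admissible jumps exists.

\subsection{Main results in this paper}

In a suitable coordinate $z$, which vanishes where genuine nonlinearity fails, a nonclassical shock connects $z$ to $-\beta z$. For weak shocks, $\beta=1/2$ corresponds to the classical theory and $\beta=1$ to zero entropy dissipation. We call a kinetic function {\sl uniformly nonclassical} if $\beta$ stays in a compact subset of $(1/2,1)$. Such functions arise from diffusive-dispersive regularizations: for the cubic flux, the diffusion $(|u_x|^{1/2}u_x)_x$ combined with linear dispersion gives a constant $\beta$ \cite{BeL}. We prove the following.

\begin{itemize}
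\item {\sl Non-uniqueness for general systems} (Theorem \ref{thmA}). Suppose that the fastest field is concave-convex and that some linearly degenerate field is transverse to $\{z=0\}$. For every smooth kinetic function with $\beta$ close to $1$, there are arbitrarily small BV data with a continuum of global solutions. All of them have small total variation and obey the kinetic relation. This applies to van der Waals gas dynamics.

\item {\sl No choice of kinetics or nucleation is a remedy} (Theorem \ref{thmB}). For one explicit $2\times2$ system, uniqueness fails for every uniformly nonclassical kinetic function and every nucleation threshold, from Lipschitz continuous data.

\item {\sl There is no Lipschitz semigroup} (Theorem \ref{thmC}). This holds for every system with a concave-convex field and a uniformly nonclassical kinetic function, including scalar equations and nonlinear elastodynamics.
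\end{itemize}

We do not settle uniqueness for scalar equations or for elastodynamics. Kinetic functions that coincide with the classical one for weak shocks are not concerned, since small solutions are then classical.

Several tools come from earlier work. Deducing non-uniqueness from an unstable self-similar solution is a strategy of Jia and \v Sver\'ak \cite{JS} and Vishik \cite{V} in incompressible flow. Perturbations are measured by shifts of fronts, as in \cite{BM}. We use Glimm's potential \cite{G}, the non-physical fronts of \cite{Br}, and weights that change across strong shocks, as in \cite{KLL}.

Section \ref{S2} fixes the notation. Section \ref{S3} describes an unstable splitting--merging cycle for a model equation, and Section \ref{S4} realizes it in general systems. Sections \ref{S5} and \ref{S6} prove the other two theorems and depend only on Section \ref{S2}.

%=====================================================================
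\section{Nonclassical entropy solutions with kinetics and nucleation}\label{S2}

\subsection{Background and notation}

The flux is smooth and all states lie near the origin. The eigenvalues of $Df$ are $\lam_1<\dots<\lam_N$, with dual bases of eigenvectors $l_j,r_j$. The field $i$ is {\sl concave-convex} if $\nabla\lam_i\cdot r_i$ vanishes on a hypersurface $\MM\ni0$ and $(r_i\cdot\nabla)^2\lam_i>0$. It is {\sl convex-concave} if the last sign is reversed.

For a concave-convex field we arrange, by a change of frame and a scaling of $r_i$, that $\lam_i(0)=0$ and $(r_i\cdot\nabla)^2\lam_i(0)=6$. Let $R(\sigma;u)$ be the flow of $r_i$. Each state is uniquely of the form $u=R(\mu(u);\pi u)$ with $\pi u\in\MM$, and
\begin{equation}\label{speed0}
\lam_i(u)=\lam_i(\pi u)+3\mu(u)^2+O(|u|^3).
\end{equation}
Weak $i$-waves therefore resemble those of the cubic equation $z_t+(z^3)_x=0$, whose shock speed is
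$$
s(z_-,z_+):=z_-^2+z_-z_++z_+^2 .
$$

\begin{lemma}[Comparison with the cubic equation]\label{cubic}
Let $u_-$ and $z$ be $O(a)$, and let $u_+$ be the point on the $i$-Hugoniot curve of $u_-$ with $\mu(u_+)=z$. Then $u_+=R(z;\pi u_-)+O(a^4)$, and the shock speed is $\lam_i(\pi u_-)+s(\mu(u_-),z)+O(a^3)$.
\end{lemma}

\begin{proof}
Set $\sigma=z-\mu(u_-)$ and $u'=R(\sigma;u_-)$, and let $\lam'$ be the mean of $\lam_i$ on the arc from $u_-$ to $u'$. By \eqref{speed0}, $\lam'$ has the stated form, and
$$
f(u')-f(u_-)-\lam'(u'-u_-)=\int_0^\sigma(\lam_i-\lam')\big(r_i-r_i(u_-)\big)=\sigma\,O(a^3).
$$
Divide the Rankine--Hugoniot relation and the constraint $\mu(u_+)-\mu(u_-)=\sigma$ by $\sigma$. This gives a system for $((u_+-u_-)/\sigma,\lam)$ whose Jacobian is invertible, because $\lam_i$ is simple. Its solution is thus within $O(a^3)$ of $((u'-u_-)/\sigma,\lam')$.
\end{proof}

\subsection{Kinetic relation and nucleation criterion}

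We use the following facts from \cite{HL,Book}; see also \cite[Section 2]{KLL}. Along the $i$-Hugoniot curve of $u_-$, the shock speed is a strictly convex function of $\mu(u_+)$, with its minimum at $\mu^\natural(u_-)=-(\frac12+o(1))\mu(u_-)$. The Lax shocks are those with $\mu(u_+)$ between $\mu(u_-)$ and $\mu^\natural(u_-)$, and they satisfy \eqref{ent}. Every other shock satisfying \eqref{ent} is undercompressive, with $\mu(u_+)$ beyond $\mu^\natural(u_-)$. In particular:
\begin{equation}\label{same}
\text{a shock satisfying \eqref{ent}, with both states on one side of $\MM$, is a Lax shock.}
\end{equation}
By the symmetry $x\mapsto-x$, \eqref{same} also holds for convex-concave fields.

A {\sl kinetic function} is a Lipschitz continuous map $\Phi$, equal to the identity on $\MM$, such that $(u,\Phi(u))$ is an undercompressive $i$-shock satisfying \eqref{ent}. It is {\sl uniformly nonclassical} if, near the origin,
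\begin{equation}\label{unif}
\tfrac12<\beta_0\le-\frac{\mu(\Phi(u))}{\mu(u)}\le\beta_1<1 .
\end{equation}
Let $\mu^\sharp(u)$ be the parameter of the other point on the Hugoniot curve which has the same shock speed as $\Phi(u)$. These two points are asymptotically symmetric about $\mu^\natural(u)$. Hence, under \eqref{unif}, $\mu^\sharp(u)$ and $\mu(u)$ have opposite signs.

\begin{definition}\label{adm}
An $i$-shock is admissible if $u_+=\Phi(u_-)$ (nonclassical shock), or if $\mu(u_+)$ lies between $\mu(u_-)$ and $\mu^\sharp(u_-)$ (classical shock). In the other families we admit only contact discontinuities, and Lax shocks along which the field is genuinely nonlinear. An admissible solution is a solution of \eqref{sys}--\eqref{ent}, Lipschitz continuous in time with values in $L^1_{\rm loc}$ and of uniformly bounded variation in $x$, whose traces form an admissible pair at $\mathcal H^1$-almost every jump point.
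\end{definition}

A {\sl nucleation criterion} \cite{LS,KLL} replaces $\mu^\sharp$, as the threshold at which the Riemann solver splits a shock, by a value between $\mu^\sharp$ and $\mu^\natural$. This only enlarges the set of shocks that may propagate.

\subsection{Displacement of fronts}

Consider a piecewise constant solution of the cubic equation. Translate its fronts without changing their states or the order of the interactions. The {\sl mass} of a front $(z_-,z_+)$ translated by $\xi$ is $(z_--z_+)\xi$. If an interaction point moves by $(\delta t,\delta x)$, each front through it has $\xi=\delta x-s\,\delta t$. Its mass is then
\begin{equation}\label{mass}
\Psi(z_-)-\Psi(z_+),\qquad \Psi(z):=z\,\delta x-z^3\,\delta t .
\end{equation}
So the outgoing masses are linear functions of the incoming ones, and their sum is conserved.

\begin{lemma}[Transmission through a nonclassical shock]\label{trans}
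Let a classical shock $(l,k)$ of mass $M_1$, with $1<l/k\le10$, hit a nonclassical shock $(k,-\beta k)$ of mass $M_2$, and produce $(l,-\beta l)$ and $(-\beta l,-\beta k)$. The outgoing masses are $M_2+2M_1$ and $-M_1$, up to $O(1-\beta)(|M_1|+|M_2|)$.
\end{lemma}

\begin{proof}
Write $s_1=s(l,k)$ and $s_2=s(k,-\beta k)\le s_1/3$. From $(s_1-s_2)\delta t=\frac{M_2}{(1+\beta)k}-\frac{M_1}{l-k}$ we get $(l-k)s_1\delta t=O(|M_1|+|M_2|)$. By \eqref{mass}, the second outgoing mass is $-\beta M_1-\beta(1-\beta^2)(l-k)s_1\delta t$. The first follows by conservation.
\end{proof}

%=====================================================================
\section{An unstable splitting--merging cycle}\label{S3}

\subsection{The interaction pattern}

A wave of another family crosses a group of weak $i$-waves almost instantly and translates $\mu$. We model this by
\begin{equation}\label{model}
\del_t v+\del_x\big(v-p(t)\big)^3=0,\qquad z:=v-p,
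\end{equation}
with $p$ piecewise constant and the kinetic function $z\mapsto-\beta z$. When $p$ switches, $v$ is unchanged and each jump is resolved anew. Only two cases of the Riemann solver will occur. If $0<z_+/z_-<1$, the jump is a classical shock, written $z_-\to z_+$. If $1-\beta<-z_+/z_-<\beta$, it splits into a nonclassical shock and a faster classical shock, written $z_-\Rightarrow-\beta z_-\to z_+$.

Let $\beta<1<A$ both be close to $1$, and set $\nu=30\beta-21$ and $q=51\beta^2-1-20A$. The cycle passes through the following configurations. The last two columns give limits as $\beta,A\to1$.
$$
\begin{array}{llll}
&\text{states }z&\text{speeds}&\text{masses}/M\\ \hline
(a)&30\Rightarrow-30\beta\to-20&900,\,1900&1,\,-1\\
(b)&51\Rightarrow-51\beta\to-\nu\Rightarrow\beta\nu\to1&2601,\,3141,\,81,\,91&1.7,\,-0.7,\,-1.8,\,0.8\\
(c)&51\Rightarrow-51\beta\Rightarrow51\beta^2\to\beta\nu\to1&2601,\,2601,\,3141,\,91&1.7,\,-3.2,\,0.7,\,0.8\\
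(d)&51\Rightarrow-51\beta\Rightarrow51\beta^2\to1&2601,\,2601,\,2653&1.7,\,-3.2,\,1.5\\
(e)&51\to51\beta^2\to1&7803,\,2653&-1.5,\,1.5\\
(f)&50A+1\to51\beta^2\to1&7803,\,2653&-1.5,\,1.5\\
(g)&30A\to q\Rightarrow-\beta q\to-20A&2700,\,900,\,1900&-1.5,\,1.8,\,-0.3\\
(h)&30A\Rightarrow-30\beta A\to-\beta q\to-20A&900,\,2700,\,1900&-1.2,\,1.5,\,-0.3\\
(i)&30A\Rightarrow-30\beta A\to-20A&900,\,1900&-1.2,\,1.2
\end{array}
$$
We start from (a), with $p=20$ and the two fronts at distance $1$. When the distance reaches $2$ we switch to $p=-1$. Both jumps split, which gives (b). The two middle fronts collide, giving (c), and then the last two fronts merge, giving (d).

The two nonclassical shocks are now separated by a distance that is bounded below, and the ratio of their speeds is exactly $\beta^2$. They merge after a time of order $1/(1-\beta)$, giving (e). By then the last front is far ahead, and the distance to it begins to decrease. When it equals $1$, we let a classical shock $G=(50A+1\to51)$ arrive from the left, which gives (f).

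When the distance equals $1/2$ we switch to $p=20A$, giving (g). The first two fronts collide, giving (h), and the last two merge, giving (i). The two remaining fronts are then at a distance close to $5/8$ and move apart. The states in (i) are $A$ times those in (a).

The ratios $-z_+/z_-$ at the splittings are close to $9/51$ and $1/9$ in (b), to $9/51$ in (c), and to $2/3$ in (g). In (h) the ratio is $\beta q/(30A)$, which is close to $1$ and smaller than $\beta$. So each splitting is the one prescribed by the Riemann solver. Each collision involves two fronts with distinct speeds, and none occurs at a switch. The pattern therefore persists under small translations of the fronts in (a), when $G$ and the switching times are kept fixed.

\begin{lemma}[Amplification]\label{amp}
Masses $(M,-M)$ in (a) become $(-\Gamma M,\Gamma M)$ in (i), where $\Gamma=\Gamma(\beta,A)\to6/5$ as $\beta,A\to1$.
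\end{lemma}

\begin{proof}
At a switch $\delta t=0$, so a mass is shared in proportion to the signed jumps of the outgoing fronts. This gives lines (b) and (g) of the table. Lemma \ref{trans} gives (c) and (h). In the other steps masses are added, and $G$ has zero mass.
\end{proof}

\subsection{Self-similar repetition of the cycle}

Fix $\beta_*\in(0.9,1)$ and $A>1$ so close to $1$ that the above description holds, with $\Gamma>A^3$, for all $\beta\in(\beta_*,1)$. Set
$$
B=\Gamma/A^3>1,\qquad a_k=A^{-k},\qquad\tau_k=B^{-k},\qquad\ell_k=a_k^2\tau_k .
$$
We end the cycle when the distance in (i) equals $A^2B$. We place it so that its first front starts at some point $(t_0,x_0)$ and ends at $(Bt_0,A^2Bx_0)$. {\sl Stage $k$} is the image of the cycle under the symmetry $(t,x,v,p)\mapsto(\tau_kt,\ell_kx,a_kv,a_kp)$ of \eqref{model}. It occupies the interval $[t_k,t_{k-1}]$, where $t_k=t_0\tau_k$. The stages fit together, and they accumulate at the origin as $k\to+\infty$. We call the fronts in the table {\sl active}, and the rightmost one {\sl leading}.

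The shock $G_k$ absorbed in stage $k$ separates $v=50a_{k-1}$ from $v=50a_k$. We continue it backward to $t=0$. During this time $p\le20a_k$, so $G_k$ is a classical shock with $z>0$. It is faster than $G_{k+1}$. It is also faster than the leftmost active front, whose speed is at most the characteristic speed on its left. Hence $G_k$ meets no other front before its absorption. We obtain a solution $v$ of \eqref{model}, with $v(0,x)=0$ for $x>0$ and $v(0,\cdot)$ a decreasing staircase for $x<0$.

Let $d_k\in\RR^2$ denote the masses of the two active fronts at time $t_k$, divided by $a_k\ell_k=\Gamma^{-k}$. There is $\delta_0>0$ such that, for $|d_k|\le\delta_0$, the pattern of stage $k$ persists and $d_{k-1}=\mathcal Ld_k$ for a fixed matrix $\mathcal L$. By Lemma \ref{amp} and the conservation of mass, the eigenvalues of $\mathcal L$ are $-1$ and $1/\Gamma$. Thus
\begin{equation}\label{L}
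\mathcal L(1,-1)=-(1,-1),\qquad \sup_{m\ge0}|\mathcal L^m|<\infty .
\end{equation}
The choices $d_k=(-1)^k\theta\,(1,-1)$, with $\theta$ small, already give distinct solutions of \eqref{model} with the same initial data.

Finally, we assign a {\sl level} to each region where $v$ is constant. It is $0$ where $v=50a_k$ and $4$ where $v=0$. In the notation of the table, it is $1$ for the states $-30\beta$, $-\nu$, $-51\beta$, $-30\beta A$; it is $2$ for $\beta\nu$, $51\beta^2$, $q$; and it is $3$ for $-\beta q$. By inspection:
\begin{equation}\label{level}
\begin{gathered}
\text{from right to left, the level does not increase across any front,}\\
\text{and it decreases across each nonclassical shock.}
\end{gathered}
\end{equation}
The leading front is always classical. To its left, $z$ changes sign only across nonclassical shocks, and never at a switch.

%=====================================================================
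\section{Non-uniqueness for general systems}\label{S4}

\subsection{Objectives and notation}

We make the following assumptions.
\begin{itemize}
\item[(H1)] The field $i=N$ is concave-convex. Each other field is genuinely nonlinear, or linearly degenerate, or concave-convex or convex-concave with the same manifold $\MM$.
\item[(H2)] Some field $j$ is linearly degenerate, and $r_j(0)$ is transverse to $\MM$.
\item[(H3)] The kinetic function is of class $C^2$, and $\nabla(\mu\circ\Phi)\cdot r_N=-\beta$ at the origin.
\end{itemize}

\begin{theorem}[Non-uniqueness of nonclassical entropy solutions]\label{thmA}
There is a universal constant $\beta_*<1$ with the following property. Assume (H1)--(H3) with $\beta_*<\beta<1$. For every $\epsilon>0$ there is a continuum of admissible solutions on $[0,\infty)\times\RR$ which have the same initial data and satisfy
$$
\sup_{t\ge0}\big(\|u(t)\|_{L^\infty}+\TV(u(t))\big)\le\epsilon .
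$$
Any two of them differ at arbitrarily small positive times.
\end{theorem}

As an example, take the full Euler equations with pressure $P(V,S)$, where $V$ is the specific volume and $S$ the specific entropy. Assumptions (H1)--(H2) hold at any thermodynamically stable state with
$$
P_{VV}=0,\qquad P_{VVV}<0,\qquad P_SP_{VVV}\ne P_VP_{VVS}.
$$
For a van der Waals gas, $P=e^{S/c_v}(V-b)^{-\gamma}-\alpha V^{-2}$. On the curve $P_{VV}=0$, and with $\xi=1-b/V$, these requirements read
$$
\frac{\gamma(\gamma+1)}3<\xi<\frac{\gamma+2}4,\qquad12\xi^2-6\xi\ne\gamma(\gamma+1).
$$
Such states exist whenever $1<\gamma\le1.1$. Our solutions then describe weak shocks running into a stratified gas at rest.

We now define the data. Let $\ub(p)$ be the integral curve of $r_j$ through $0$, parametrized by $\mu(\ub(p))=-p$. Along it, $\lam_j$ is a constant $-\kappa<0$. Fix a large integer $K$. In the model we delete the shocks $G_k$ with $k<K$, and we keep $p=20a_{K-1}$ after time $t_{K-1}$. The two active fronts then move apart forever, and we count this last period as part of stage $K$. Set
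$$
u_0(x)=\begin{cases}R(v(0,x);0),&x<0,\\ \ub(p(x/\kappa)),&x>0.\end{cases}
$$
Each switch of $p$ is thus carried by a $j$-contact coming from the right.

From now on $K$ is taken sufficiently large. Constants may depend on the system, on $\Phi$, and on $A$, but not on $K$ or on the indices and parameters below. By (H3), $\Phi$ is a local diffeomorphism, and
\begin{equation}\label{DPhi}
\Phi(u)=u-(1+\beta)\mu(u)r_N(0)+O(|u|^2),\qquad D\Phi(u)\,r_N(0)=-\beta r_N(0)+O(|u|).
\end{equation}

\subsection{Front-tracking approximations}

Fix $|\theta|\le\delta_0/4$ and $n>K$, and set $h=1/n$. Let $v^\theta$ be $v(t_n,\cdot)$ with its two active fronts translated so that $d_n=(-1)^n\theta(1,-1)$. The approximation $u^n$ starts at time $t_n$ from
\begin{equation}\label{start}
R\Big(v^\theta(x);\ \ub\big(p(t_n+\max(x,0)/\kappa)\big)\Big).
\end{equation}
This step function converges to $u_0$ in $L^1_{\rm loc}$ as $n\to\infty$.

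A front of family $m$ has strength $\sigma=l_m(0)\cdot(u_+-u_-)$. On each side of $\MM$ we use Lax's wave curves, parametrized by $\sigma$ and $u_+$. They consist of the Hugoniot curve for the sign of $\sigma$ that is compressive on that side, and of the integral curve for the other sign. These curves have second-order contact and are smooth in a full neighborhood of the origin. Consequently Lax's Riemann solver and Glimm's interaction estimates \cite{G,Br} hold, with uniform constants, for states on one side of $\MM$. Shocks and contacts travel with their exact speeds, and rarefaction fronts with speed $\lam_m(u_+)$.

The {\sl strong} fronts are the active fronts, the shocks $G_k$, and the contacts in \eqref{start}. The other physical fronts are {\sl weak}. We also use {\sl artificial} fronts. They form a family numbered $0$, have strength $|u_+-u_-|$, and travel at a fixed speed smaller than $\inf\lam_1$.

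At each event the outgoing fronts are built from right to left, starting from the right-hand state $u_r$. The remaining discrepancy with the left-hand state $u_l$ becomes a single artificial front. Simultaneous events are processed one at a time. At $t=t_n$ we replace each $N$-jump in this way by a classical shock of the same strength, or by $(\Phi^{-1}(u_r),u_r)$ for the nonclassical one. A jump of order $a_k$ leaves an artificial front of strength $O(a_k^2)$. The later rules are as follows.

\begin{itemize}
\item[Case 1.] {\bf Ordinary collisions}, that is, those not listed below. Fronts of different families cross, and physical fronts keep their strengths. Fronts of the same family merge and their strengths are added. The artificial strength changes by $O(|\sigma\sigma'|)$.

\item[Case 2.] {\bf A weak or artificial front of strength $\sigma$ meets a nonclassical shock.} If it comes from the right, the outgoing fronts are an artificial front of strength $O(|\sigma|)$ and the shock $(\Phi^{-1}(u_r),u_r)$. If it comes from the left, it is an $N$-front. We transmit it with strength $-\beta\sigma$ and obtain the nonclassical shock on its left from $\Phi^{-1}$. By \eqref{DPhi}, the artificial front then has strength $O(a_k|\sigma|)$ in stage $k$.

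\item[Case 3.] {\bf An active front meets a strong front.} The outgoing fronts are of the types given by the model. Let $\sigma$ be the sum of the incoming $N$-strengths, and set $z_r=\mu(u_r)$ and $z_l=z_r-\sigma$. If there is no splitting, the outgoing shock has strength $\sigma$. Otherwise the classical shock has strength $z_r+\beta z_l$, and the nonclassical shock is obtained from $\Phi^{-1}$. A contact keeps its strength. By \eqref{DPhi}, the artificial front has strength $O(a_k^2)$ in stage $k$.

\item[Case 4.] {\bf Restarting.} At times in $h\mathbb Z$, each artificial front is replaced by the solution of its Riemann problem given by Lax's solver. Rarefactions are divided into fronts of strength at most $h$.
\end{itemize}

No weak front is created between two restarts, and two given fronts cross at most once. A collision creates at most one new artificial front, and none if an incoming front is artificial. So the number of events is locally finite as long as the strong fronts follow the model. Rarefaction fronts never exceed strength $h$. No weak or artificial front passes the leading front, so $u^n$ is an exact solution on its right.

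The strong fronts divide the plane into {\sl cells}, each of which inherits values $(v,p)$ and a level from the model. A cell has {\sl index} $k$ if $v=50a_k$, or if it lies between active fronts during stage $k$. In such a cell $|v|+|p|\le Ca_k$ and $|v-p|\ge a_k$.

For $K\le k\le n$, let $Z_k$ be the region to the right of $G_k$ and to the left of the contacts of all later stages, up to the time when $G_k$ is absorbed. Let $Z_{K-1}$ be the whole domain. No front enters $Z_k$, because $G_k$ is a Lax shock of the fastest family. Stage $k$ takes place inside $Z_{k-1}$.

We run the scheme as long as the following a priori conditions hold.
\begin{itemize}
\item[(P1)] In cells of index $k$ we have $|u^n-\ub(p)-v\,r_N(0)|\le a_k^{3/2}$. The weak and artificial fronts in $Z_k$ have total strength at most $a_k^{3/2}$.
\item[(P2)] The strong fronts have interacted only as in the model, with the events of stage $k$ occurring in $(t_k,t_{k-1})$. Up to time $t_{k-1}$, the distance from $G_k$, or from an active front, to the leading front is at most $C_1\ell_k$. Here $C_1$ is twice the corresponding bound for the model with $|d_k|\le\delta_0$.
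\end{itemize}
Under (P1), the total strength of all fronts in $Z_k$ is $O(a_k)$, and the states in an ordinary collision lie on one side of $\MM$. Also, a weak $N$-front adjacent to a nonclassical shock is faster than this shock, since $3\beta^2>1-\beta+\beta^2$. Lemmas \ref{glimm}--\ref{traj} will improve (P1)--(P2), so that these conditions never fail.

\subsection{Interaction estimates and interaction potential}

The {\sl turnover} of an event is the total strength of the fronts it creates or destroys, plus the changes in strength of the surviving fronts. When two weak fronts merge, only their cancellation is counted. A weak front absorbed by a strong shock counts as destroyed.

\begin{lemma}[The weak waves are of second order]\label{glimm}
At all times, the weak and artificial fronts in $Z_k$ have total strength $O(a_k^2)$. The total turnover of the events of Cases 1, 2, and 4 in $Z_k$ is $O(a_k^2)$, and so is the total strength absorbed by $G_k$ from $Z_k$.
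\end{lemma}

\begin{proof}
Let $\Omega$ be a large constant. We give weight $\omega=1$ to weak $N$-fronts. In a cell of level $m$, we give weight $\Omega^{2m}$ to the other weak fronts and $\Omega^{2m+1}$ to artificial fronts. Two fronts are {\sl approaching} if the left one belongs to a faster family, or if they belong to the same physical family and are not both rarefactions. Summing over fronts in $Z_k$, set
$$
W=\sum_{\text{weak, artificial}}\omega|\sigma|,\qquad Q=\sum_{\text{approaching}}|\sigma\sigma'| .
$$
Strong fronts are included in $Q$. Initially $W$ and $Q$ are $O(a_k^2)$. Neither increases when a front leaves through $G_k$, and an absorbed front decreases $W$ by its strength.

In Case 1 no weight increases, by \eqref{level}, and fronts that cross keep their type. If $D$ is the weak strength cancelled or absorbed, Glimm's estimates give
$$
[W]\le-D+C\Omega^7|\sigma\sigma'|,\qquad[Q]\le-(1-Ca_k)|\sigma\sigma'| .
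$$

In Cases 2 and 4 the turnover is $O(|\sigma|)$, so $[Q]\le Ca_k|\sigma|$. Consider Case 2 with a front arriving from the right at level $m$. By \eqref{level},
$$
[W]\le(-\Omega^{2m}+C\Omega^{2m-1})|\sigma| .
$$
For a front arriving from the left, $[W]\le(-(1-\beta)+C\Omega^7a_k)|\sigma|$. In Case 4, $[W]\le(-\Omega^{2m+1}+C\Omega^{2m})|\sigma|$.

Choose first $\Omega$, then $C_0$, and then $K$ large. At every event of Cases 1, 2, and 4, the functional $W+C_0Q$ then decreases by at least a fixed multiple of the turnover.

An event of Case 3 in stage $k'\ge k$ increases $W+C_0Q$ by at most $Ca_{k'}a_k$. Each stage contains a fixed number of these events, so their total contribution is $O(a_k^2)$. All the assertions follow.
\end{proof}

\subsection{Global estimates}

\begin{lemma}[States]\label{states}
In cells of index $k$ we have $u^n=\ub(p)+v\,r_N(0)+O(a_k^2)$. In particular, $\mu(u^n)=v-p+O(a_k^2)$.
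\end{lemma}

\begin{proof}
Adjacent $j$-contacts have the same speed and never collide, so strong contacts keep their strengths. Add up the jumps in $Z_k$, starting from the right, where $u^n$ is exact. By Lemma \ref{glimm},
$$
u^n=\ub(p)-\Sigma\,r_N(0)+O(a_k^2)\quad\text{in }Z_k,
$$
where $\Sigma$ is the sum of the strengths of the strong $N$-fronts to the right of the point considered.

The signed sum of all $N$-strengths in $Z_k$ is initially $-50a_k+O(a_k^2)$. An event of Case 3 in stage $k'$ changes it by $O(a_{k'}^2)$, and the other changes are bounded by Lemma \ref{glimm}. This proves the claim where $v=50a_k$.

At time $t_k$, the kinetic relation and \eqref{DPhi} then give the claim between the two active fronts. So these fronts and $G_k$ have their model strengths up to $O(a_k^2)$, with a constant that does not accumulate from earlier stages. During stage $k$, each of the finitely many events of Case 3 follows the linear rule of the model up to $O(a_k^2)$. The other events change the strengths by $O(a_k^2)$ in total, by Lemma \ref{glimm} applied in $Z_{k-1}$.
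\end{proof}

Weak waves of the slower families change $\lam_N$ by $O(a_k^2)$, which is as large as the relative speeds in the model. They are harmless because they cross the pattern quickly.

\begin{lemma}[Transit time]\label{transit}
Let $y(t)$ be a Lipschitz curve with $y'=O(a_k)$. Let $\Theta(t)$ be the total strength of the fronts of $Z_k$ which belong to the families $0,\dots,N-1$ and lie in the strip $y(t)<x<y(t)+r$. Then $\int\Theta\,dt\le Ca_kr$.
\end{lemma}

\begin{proof}
Set $\chi(\xi)=\min(\max(\xi,0),r)$. The sum of $|\sigma|\chi(x-y(t))$ over all fronts of these families in $Z_k$ lies between $0$ and $Ca_kr$. Between events it decreases at a rate at least $c\Theta$, by strict hyperbolicity. Its upward jumps add up to $O(a_k^2r)$, by Lemma \ref{glimm} and the estimate in Case 3.
\end{proof}

Let $\ub(\tilde p(t))$ be the state just to the right of the leading front. We measure positions relative to the curve $X(t)$ defined by $X(t_n)=0$ and $X'=\lam_N(\pi\ub(\tilde p))$. The positions of the two active fronts at time $t_k$, compared with those of the model, define $d_k\in\RR^2$ as in Section \ref{S3}.

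\begin{lemma}[Trajectories]\label{traj}
The strong fronts follow the pattern of the model for all time, and
\begin{equation}\label{dk}
d_k=(-1)^k\theta\,(1,-1)+O(a_k),\qquad K\le k\le n .
\end{equation}
\end{lemma}

\begin{proof}
Let $x(t)$ be $G_k$ or an active front of stage $k$, with model values $v_\pm$. Let $\Theta$ be the total strength of the fronts of the families $0,\dots,N-1$ between it and the leading front. An $N$-front changes $\pi u$ by $O(|\sigma|^3)$. Hence $\pi u_-=\pi\ub(\tilde p)+O(a_k^3+\Theta)$, and the local value of $p$ is $\tilde p+O(\Theta)$. Lemmas \ref{cubic} and \ref{states} give
\begin{equation}\label{ode}
x'-X'=s(v_--\tilde p,\,v_+-\tilde p)+O(a_k^3+\Theta).
\end{equation}
By (P2) and Lemma \ref{transit}, the integral of the error up to time $t_{k-1}$ is $O(a_k\ell_k)$.

The contact for a switch at time $t_*$ in stage $k$ follows the line $x=\kappa(t_*-t)$ until it meets the leading front. The position of that front is $O(a_k\tau_k)$. So the contact crosses the active fronts at times $t_*+O(a_k\tau_k)$, and $\int_{t_n}^{t_{k-1}}|\tilde p-p|\,dt=O(a_k^2\tau_k)$. We may therefore replace $\tilde p$ by $p$ in \eqref{ode}, with another integrated error $O(a_k\ell_k)$. In particular, $G_k$ stays within $O(a_k\ell_k)$ of its model position.

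Next, consider two adjacent active fronts that move apart in the model with relative speed $\gamma a_k^2>0$, from some time $t'$ on. Let $r(t)$ be their distance and $r^*(t)=\max_{[t',t]}r$. The computation leading to \eqref{ode} applies to this pair, with $\Theta$ now measured between the two fronts. With Lemma \ref{transit}, it gives
$$
\big|r(t)-r(t')-\gamma a_k^2(t-t')\big|\le Ca_k^3(t-t')+Ca_k\,r^*(t).
$$
This implies first $r^*(t)\le2\big(r(t')+\gamma a_k^2(t-t')\big)$, and then
$$
r(t)\ge\tfrac12\big(r(t')+\gamma a_k^2(t-t')\big).
$$
Thus two fronts issuing from a splitting do separate, and the two final fronts of stage $K$ never meet.

Now suppose $|d_k|\le\delta_0$, and compare stage $k$ with the model stage started from $d_k$. In the model, adjacent fronts are at distance at least $c\ell_k$, except near a splitting or a collision. Splittings have just been treated. At a collision the relative speed is at least $ca_k^2$, so position errors $O(a_k\ell_k)$ change the collision time by $O(a_k\tau_k)$. By induction on the finitely many events of the stage, the same interactions occur in the same order, with errors $O(a_k\tau_k)$ in time and $O(a_k\ell_k)$ in position. This improves (P2) and gives
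$$
d_{k-1}=\mathcal Ld_k+O(a_k).
$$
The errors are summable. By \eqref{L}, downward induction from $k=n$ yields \eqref{dk}, and with it $|d_k|\le\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
{\bf Convergence.} Extend $u^n$ to $[0,t_n]$ by \eqref{start}. The approximations are global, have amplitude and total variation $O(a_K)$, and are uniformly Lipschitz continuous in time with values in $L^1_{\rm loc}$. By Helly's theorem, a subsequence converges in $L^1_{\rm loc}$, at every time, to a function $u^\theta$ with $u^\theta(0)=u_0$. We may also assume that the active fronts converge locally uniformly. By the proof of Lemma \ref{traj}, their limits form the same pattern.

All shocks and contacts of $u^n$ satisfy \eqref{sys} and \eqref{ent} exactly. Rarefaction fronts produce errors $O(h)$ per unit time. Artificial fronts are removed at each restart, so the time integral of their total strength is $O(h)$ by Lemma \ref{glimm}. Hence $u^\theta$ satisfies \eqref{sys}--\eqref{ent}.

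{\bf Admissibility.} To the right of the leading front, $u^\theta$ contains only exact contacts. Consider any other jump point which is not on a limit of nonclassical shocks and is not an interaction point of active fronts. By Lemma \ref{states}, both traces lie strictly on one side of $\MM$. The jump is then admissible, by \eqref{ent}, (H1), and \eqref{same}.

Let $y^n\to y$ be a nonclassical shock of stage $k$, and let $I$ be a compact interval inside its lifetime. For small $r$ and $t\in I$, the set $0<|x-y^n(t)|<r$ contains no strong front. Let $\Theta$ and $\Theta_N$ be the total strengths in this set of the families $0,\dots,N-1$ and of the family $N$. Lemma \ref{transit} gives $\int_I\Theta\le Cr$. As in \eqref{ode}, the weak $N$-fronts in this set are faster than $y^n$ by at least $ca_k^2-C\Theta$. We repeat the proof of Lemma \ref{transit} for these fronts, with $r-\chi$ in place of $\chi$, and obtain
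$$
ca_k^2\int_I\Theta_N\le Cr+C\int_I\Theta\,\Theta_N\le Cr .
$$
The kinetic relation holds exactly along $y^n$. Therefore
$$
\int_I\int_0^r\big|u^n(t,y^n+\xi)-\Phi\big(u^n(t,y^n-\xi)\big)\big|\,d\xi\,dt\le C_k\,r^2 .
$$
Let $n\to\infty$, divide by $r$, and let $r\to0$. The traces of $u^\theta$ along $y$ satisfy $u_+=\Phi(u_-)$ for almost every $t$. So $u^\theta$ is admissible.

{\bf The solutions are distinct.} At time $t_k$, consider the interval $|x|\le a_k^{1/2}\tau_k$. It contains the two active fronts and no contact to their right. By Lemma \ref{states}, $\mu(u^n)\le-26a_k$ between these fronts and $\mu(u^n)\ge-20a_k$ in the rest of the interval. By \eqref{dk}, the part of the interval where $\mu(u^\theta(t_k))<-25a_k$ has length
$$
\ell_k\Big(1+(-1)^k\theta\Big(\frac1{30\beta-20}-\frac1{30\beta+30}\Big)+O(a_k)\Big).
$$
Hence $\theta\ne\theta'$ implies $u^\theta(t_k)\ne u^{\theta'}(t_k)$ for all large $k$. Finally, take $K$ so large that $Ca_K\le\epsilon$.
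\end{proof}

%=====================================================================
\section{Non-uniqueness with arbitrary kinetics and nucleation}\label{S5}

\subsection{Preliminaries}

Consider the system
\begin{equation}\label{two}
\begin{aligned}
&\del_tw+\del_x\big(\tfrac12w^2-w\big)=0,\\
&\del_t(z-w^3)+\del_x\big(z^3+w^3-\tfrac34w^4\big)=0 .
\end{aligned}
\end{equation}
Smooth solutions satisfy $w_t+(w-1)w_x=0$ and $z_t+3z^2z_x=0$. Near the origin the system is strictly hyperbolic, and $w^2+z^2$ is an entropy which is strictly convex in the conserved variables. The first field is genuinely nonlinear. The second is concave-convex with $\mu=z$, and its shocks are those of the cubic equation, with $w$ continuous. A kinetic function has the form $z_+=\varphi(z_-,w)$.

\begin{theorem}[Non-uniqueness from Lipschitz continuous data]\label{thmB}
Take any kinetic function for \eqref{two} satisfying \eqref{unif}, any nucleation threshold, and any $\epsilon>0$. There are compactly supported, Lipschitz continuous data with a continuum of distinct admissible solutions on $[0,2]\times\RR$, whose amplitude and total variation are at most $\epsilon$. In each of them, every interaction of shocks is resolved by the Riemann solver with the given kinetics and nucleation.
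\end{theorem}

Here $\mu^\natural=-z/2$ and $\mu^\sharp=-z-\varphi$. So, whatever the nucleation threshold, a jump with $-(1-\beta_1)<z_+/z_-<1$ is a classical shock, and a jump with $\varphi(z_-,w)<z_+<-z_-/2<0$ splits. We use only these two cases.

For small $b\ne0$, consider the $1$-shock with $(w_-,w_+)=(b,0)$ if $b>0$, and $(w_-,w_+)=(0,b)$ if $b<0$. Its speed is $-1+b/2$. The second Rankine--Hugoniot relation reads
\begin{equation}\label{Tb}
Q_b(z_+)=Q_b(z_-)-\tfrac14b|b|^3,\qquad Q_b(z):=(1-b/2)z+z^3 .
\end{equation}
We write $z_+=T_bz_-$. For $z,z'=O(a)$ with $z\ne z'$, the intermediate value theorem gives $b=O(a^{1/4})$, of the sign of $z-z'$, such that $T_bz=z'$. On states of size $O(a)$, the map $T_b$ is then a translation up to $O(a^3)$.

A {\sl ray} is such a shock, starting at a given point where a compression wave in $w$ focuses. It moves to the left and applies $T_b$ to each state that it sweeps. If it starts inside a constant state $z$, it leaves the $2$-front $(T_bz,z)$ at its starting point.

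\begin{lemma}[Rays can be prescribed]\label{rays}
Let $(t_m,x_m)$ be a bounded sequence of points with $1<t_m<2$, and set $y_m=x_m+t_m$. Suppose that the intervals $|y-y_m|\le3|b_m|$ are disjoint. There are compactly supported, $1$-Lipschitz data $w_0$, with $\TV(w_0)=2\sum|b_m|$, such that the discontinuities of $w$ for $t\le2$ are exactly the rays with these starting points and parameters. If two consecutive rays have $b>0$ and then $b<0$, then $w=0$ between them.
\end{lemma}

\begin{proof}
In the variable $y=x+t$, the function $w$ solves Burgers' equation. Let $W_m$ be piecewise affine, supported in $[-3,0]$, and equal to $1$ on $[-2,-t_m]$. In the solution $W_m(t,y)$ with these data, the decreasing part focuses at $(t_m,0)$ into a shock from $1$ to $0$. The increasing part does not reach this shock before $t=2$, and the support stays in $[-3,1/2]$. Take $w=\sum_mb_mW_m\big(t,(y-y_m)/b_m\big)$. The terms are entropy solutions with disjoint supports.
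\end{proof}

\subsection{The splitting--merging cycle}

\begin{lemma}\label{stage}
There are constants $\rho,g>0$ and $A>1$ such that the following holds for all small $a$, with $\tau=a^{1/8}$. Start from the states $z=a,-\rho a,0$, separated by two shocks at distance $ga^2\tau$. Three rays with $b=O(a^{1/4})$ transform this configuration into the same one with $Aa$ in place of $a$, and:
\begin{itemize}
\item[(i)] The process takes time $O(\tau)$. The $2$-fronts and the starting points of the rays lie in an interval of length $O(a^2\tau)$. The three starting times and the final time are separated by at least $c\tau$.
\item[(ii)] All $2$-waves are admissible shocks. The only nonclassical one lies between the first ray, which has $b>0$, and the second, which has $b<0$.
\item[(iii)] Let the two initial shocks be translated with masses $(M,-M)$, where $|M|\le ca^3\tau$. Then the same rays produce the same interactions, and the final masses are $(\Gamma_aM,-\Gamma_aM)$ with $\Gamma_a>A^4$.
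\end{itemize}
\end{lemma}

\begin{proof}
Measure $z,t,x$ in units of $a,\tau,a^2\tau$. Set $\delta=(2\beta_0-1)/4$. Choose $\rho$ small in terms of $\beta_0$ and $\beta_1$, set $\eta=\rho^2$, and choose $A$ with
\begin{equation}\label{A}
1<A^4<1+\eta/(1+\rho).
\end{equation}
Then choose $g$ and $d$ much smaller still. We first describe the limit $a=0$, in which rays are horizontal and act by translations.

{\bf First ray.} At $t=0$ a ray starts at a point $D$ to the right of both shocks. It translates the states by $e<0$, and so produces $l=1+e$, $r=e-\rho$, $e$, $0$. We choose it so that $m:=r-\eta$ is the kinetic image of $l$. Write $m=-\beta l$, with $\beta\in[\beta_0,\beta_1]$; then $l=(1+\rho+\eta)/(1+\beta)$. Since $m<r<-l/2$, the first jump splits:
$$
l\Rightarrow m\to r\to e\to0 .
$$
Up to $O(\rho)$, the four speeds are $l^2$ times $1-\beta+\beta^2$, $3\beta^2$, $3\beta^2$, $\beta^2$. The second front is strictly faster than the third, and they merge into $m\to e$ at a time $O(g)$. These fronts are all faster than the nonclassical shock by at least $\delta$. We choose $D$ so that, at $t=1$, the front $m\to e$ lies at distance $d$ behind $e\to0$.

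{\bf Second ray.} At $t=1$ a ray starts on the front $e\to0$ and takes $m$ to $-A\rho$. This gives
$$
1+e'\to-A\rho\to e'\to0,\qquad e'=\eta-(A-1)\rho .
$$
By \eqref{A}, $A-1<e'<\eta$. The ratios $z_+/z_-$ are all $O(\rho)$, so the three shocks are classical. The last two merge after a time $O(d)$, which leaves $1+e'\to-A\rho\to0$.

{\bf Third ray.} The first shock has speed $1+O(\rho)$, so at $t=1+\delta/4$ it is still at least $\delta/2$ behind the second. At this time a ray starts at distance $\delta/8$ to its right and takes $1+e'$ to $A$. The translation is negative, so the new front is a classical shock, with speed $O(\rho^2)$. The first shock absorbs it, and we are left with $A\to-A\rho\to0$, at distance at least $\delta/4$. We stop when this distance has decreased to $gA^{17/8}$.

For $a>0$ we choose the three parameters $b$ so that the same three conditions hold exactly. For the last two rays this follows from \eqref{Tb}. For the first we need $T_b(-\rho a)-\varphi(T_ba,0)=\eta a$. The left side exceeds $\eta a$ at $b=0$ and is negative when $T_ba=0$, so there is a solution, and it determines $\beta$. We start the second ray exactly on the last front, and we stop at exactly the stated distance.

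In the rescaled variables, the states and the slopes of the rays differ by $O(a^2)$ from those of the limit with the same $\beta$. All intersections in that limit are transversal, uniformly for $\beta\in[\beta_0,\beta_1]$. The pattern therefore persists for small $a$ and for small translations of the initial shocks. Such translations do not move the front $e\to0$, so the second ray still starts on it. This proves (i), (ii), and the first part of (iii).

It remains to follow the masses. The point where a front meets a ray moves along the ray, so \eqref{mass} holds on both sides with $\Psi=-\delta t\,Q_b$. By \eqref{Tb}, a front that does not split keeps its mass. At the splitting, the nonclassical shock receives the mass $\Gamma_aM$, where
$$
\Gamma_a=\frac{Q_b(al)-Q_b(am)}{Q_b(al)-Q_b(ar)}=1+\frac\eta{1+\rho}+O(a^2)>A^4 .
$$
The front $m\to r$ carries the remaining mass $(1-\Gamma_a)M$ to the second shock. The fronts created at the starting points of rays have zero mass. This proves (iii).
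\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Lemma \ref{stage} with $a_k=A^{-k}$ and $\tau_k=a_k^{1/8}$, for $k\ge K$. The durations and lengths are summable. We can thus join the stages, in order of decreasing $k$, so that they accumulate backward in time at $(t,x)=(1,0)$. In stage $k$ the values $y_m$ are separated by at least $c\tau_k$, whereas $b_m=O(\tau_k^2)$. So Lemma \ref{rays} provides $w$ when $K$ is large. By (ii), $w=0$ along every nonclassical shock, as was assumed in the construction.

Set $z=0$ for $t\le1$, for $x+t\le1$, and to the right of the last $2$-front. To the left of the $2$-fronts, continue $z$ as a constant between consecutive rays. After stage $K$ the two remaining shocks merge into the classical shock $(Aa_K,0)$.

In $\{x+t>1\}$ the pair $(w,z)$ is locally a piecewise Lipschitz solution, and all its jumps are admissible. It vanishes in $\{x+t\le1\}$ and tends to zero uniformly as $x+t\to1$. A cut-off argument shows that \eqref{two} and \eqref{ent} also hold across this line. The amplitude and total variation are $O(a_K^{1/4})$, and the initial data are $(w_0,0)$.

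Now choose any $M_K$ with $|M_K|\le ca_K^3\tau_K$, and define $M_{k+1}=M_k/\Gamma_{a_{k+1}}$. Since $\Gamma_a>A^4>A^{25/8}$, we have $|M_k|\le ca_k^3\tau_k$ for all $k\ge K$. Translate the two shocks at the start of stage $k$ with masses $(M_k,-M_k)$. By (iii), the stages still fit together, with the same function $w$. Each value of $M_K$ thus gives a different admissible solution with the same data.
\end{proof}

%=====================================================================
\section{Failure of Lipschitz continuous dependence}\label{S6}

Our last result needs no other wave family.

\begin{theorem}[Non-existence of a Lipschitz semigroup]\label{thmC}
Let \eqref{sys} be strictly hyperbolic, with $N\ge1$. Suppose that it has a concave-convex field $i$ with a kinetic function satisfying \eqref{unif}. Let $\mathcal D$ be any set containing all step functions of sufficiently small amplitude and total variation. There is no semigroup $S_t:\mathcal D\to\mathcal D$ which preserves constants, propagates each single admissible $i$-shock at its Rankine--Hugoniot speed, and satisfies, for some constants $L$ and $\Lambda$,
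\begin{equation}\label{lip}
\int_{x_1}^{x_2}|S_tu-S_tu'|\,dx\le L\int_{x_1-\Lambda t}^{x_2+\Lambda t}|u-u'|\,dx
\end{equation}
for all $u,u'\in\mathcal D$, $t\ge0$, and $x_1<x_2$.
\end{theorem}

\begin{proof}
Fix $n$. For small $a>0$ define
$$
z_0^a=a,\qquad m_k^a=\mu\big(\Phi(R(z_k^a;0))\big),\qquad z_{k+1}^a=-2m_k^a .
$$
Along a sequence $a\to0$, the quotients $z_k^a/a$ and $m_k^a/a$ have limits $z_k$ and $m_k$ for $0\le k\le n$. They satisfy $\beta_0z_k\le-m_k\le\beta_1z_k$ and $m_{k-1}=-z_k/2$. In particular, $z_k$ increases and $m_k$ decreases with $k$.

{\bf A cascade for the cubic equation.} Start with the nonclassical shock $(z_0,m_0)$. At time $t_k$, let the classical shock $(z_k,z_{k-1})$, of speed $\sigma_k=s(z_k,z_{k-1})$, hit $(z_{k-1},m_{k-1})$. The outgoing fronts are $(z_k,m_k)$ and the faster classical shock $(m_k,m_{k-1})$. Choose $0<t_1<\dots<t_n<T$ successively, each so close to the previous one that no other collision occurs. The speed $\sigma_k$ exceeds the speeds of the earlier incoming shocks and of the earlier nonclassical shocks. So the incoming shocks extend backward to $t=0$ without meeting any front.

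Now translate the shock $(z_0,m_0)$ slightly, with mass $M_0\ne0$. The $k$-th collision point moves along the fixed incoming shock, so $\delta x=\sigma_k\delta t$. By \eqref{mass}, the masses $M_k$ of the nonclassical shocks satisfy
$$
\frac{M_k}{M_{k-1}}=1+\frac{m_{k-1}-m_k}{z_k-m_{k-1}}\cdot\frac{\sigma_k-s(m_k,m_{k-1})}{\sigma_k-s(z_k,m_{k-1})}\ \ge\ 1+\tfrac23\big(\beta_0-\tfrac12\big)(1-\beta_1^2)=:\Gamma_0>1 .
$$
Here we used $s(m_k,m_{k-1})\le\beta_1^2\sigma_k$ and $0<s(z_k,m_{k-1})<\sigma_k$. The $L^1$ distance between the two patterns is $|M_0|$ at time $0$ and at least $\Gamma_0^n|M_0|$ at time $T$.

{\bf Transfer to the system.} In each pattern, multiply lengths by $a^2$ and replace the states $z_k,m_k$ by $R(z_k^a;0),R(m_k^a;0)$. Call the resulting functions $u_a$ and $u_a'$. By Lemma \ref{cubic}, each of their fronts differs from an exact admissible shock by $O(a^4)$ in its states and by $o(a^2)$ in its speed.

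Suppose that $S_t$ exists, with $\Lambda\ge1$, and divide $[0,T]$ into steps of length $h$. Consider a step $[t,t+h]$ during which the fronts are more than $4\Lambda h$ apart. Using \eqref{lip}, compare $u_a(t)$ with the exact shock near each front, and with constants elsewhere. This gives
$$
\|S_hu_a(t)-u_a(t+h)\|_{L^1}=o(a^3)\,h .
$$
For fixed $a$, the number of remaining steps stays bounded as $h\to0$, and each of them contributes $O(h)$. We sum the errors, using the semigroup property and \eqref{lip}, and let $h\to0$. We obtain $\|S_Tu_a(0)-u_a(T)\|_{L^1}=o(a^3)$, and likewise for $u_a'$. Hence
$$
\|u_a(T)-u_a'(T)\|_{L^1}\le L\,\|u_a(0)-u_a'(0)\|_{L^1}+o(a^3).
$$
Divide by $a^3|r_i(0)|$ and let $a\to0$. This gives $\Gamma_0^n\le L$, which is false for large $n$.
\end{proof}

%=====================================================================
\end{document}
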